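# Isomorphisms with Two Large Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Allender, and Rudich proved that any two sets complete for NP under $\mathrm{AC}^0$ reductions are isomorphic by circuits of depth three. We determine how many gates of unbounded fan-in such isomorphisms need: two always suffice, and one does not. Our isomorphisms can also be computed in depth two, each output being a CNF or a DNF. In this form the depth-two question of Agrawal, Allender, and Rudich therefore has a positive answer, although the answer is negative when all output gates must be of the same kind. The results hold for every class closed under uniform $\mathrm{NC}^1$ reductions. Finally, no fixed depth suffices for Dlogtime-uniform isomorphisms unless the polynomial hierarchy collapses.

## Introduction

Berman and Hartmanis [7] conjectured that all NP-complete sets are isomorphic in polynomial time. Agrawal, Allender, and Rudich [3] proved the analogue for constant-depth circuits, with isomorphisms of depth three, and left open how much simpler the isomorphisms can be made. In Section 1, we give an isomorphism that has depth two and needs only two gates of unbounded fan-in. We also explain there how this relates to the depth-two lower bound stated in [2]. Section 2 constructs the injection from which the isomorphism is assembled. Section 3 shows that one unbounded gate is not enough, and Section 4 deals with uniformity.

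Strings are binary. Circuits are built from AND, OR, NOT, and constants. They have polynomial size, and until Section 4 they are non-uniform. Following [3], we let a circuit with $n$ inputs have polynomially many *data outputs* and $O(\log n)$ *length outputs*. The latter give a number $r$ in binary, and the value of the circuit is the string formed by the first $r$ data outputs.

A gate is *large* if it has more than two inputs. A family of circuits is *local*, or $\mathrm{NC}^0$, if each output depends on a bounded number of inputs. A *projection* is a circuit each of whose outputs is a constant or a literal. A circuit has *depth two* if each output is given by a CNF or by a DNF.

We fix a class $\mathcal C$ of languages closed under uniform $\mathrm{NC}^1$ many-one reductions, such as L, NL, P, NP, or PSPACE. *Complete* means complete for $\mathcal C$ under $\mathrm{AC}^0$ many-one reductions. We assume that $\mathcal C$ has a complete set that is *non-trivial*, i.e., neither empty nor all of $\{0,1\}^*$. Then all its complete sets are non-trivial. An *isomorphism* from $A$ to $B$ is a bijection $f$ of $\{0,1\}^*$ such that $x\in A\iff f(x)\in B$.

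## 1. A Shallow Isomorphism

**Theorem 1.** *For any two complete sets $A$ and $B$, there is an isomorphism $f$ from $A$ to $B$ such that each of $f$ and $f^{-1}$ is computed*

(a) *by circuits of constant depth with at most two large gates each, and*

(b) *by circuits of depth two.*

Constant-depth isomorphisms were first obtained for sets complete under first-order projections [5]. The depth-three theorem of [3] covers all complete sets, and uniform versions of the isomorphism theorem were proved in [2] and [1]; see [4] for a survey.

Part (b) needs a comment. The question whether depth two suffices is recorded by Agrawal, Allender, Impagliazzo, Pitassi, and Rudich [2], who state a negative answer. That answer is correct if the outputs of a circuit must be all CNFs or all DNFs, and we include a proof in Section 3. Theorem 1 shows that the answer is positive when both kinds of output may occur. We have not been able to consult the proof in [2], so we do not know which convention it uses. If it is meant to allow both kinds, then Theorem 1 corrects it.

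The isomorphism of [3] comes from the Cantor–Schröder–Bernstein argument. One takes injective reductions in both directions and treats a string according to the parity of its number of ancestors. That number is unbounded, and each ancestor calls for a new range test. We shall use a single injection $\rho$ and a different matching.

Consider a chain $x_0,\ x_1=\rho(x_0),\ x_2=\rho(x_1),\dots$, where $x_0$ is not in the range of $\rho$. Each $x_i$ occurs twice, once in the domain of $f$ and once in its codomain. Name these occurrences $a_i$ and $b_i$, in such a way that consecutive $a$'s lie on opposite sides. Now match

$$a_0\leftrightarrow a_1,\qquad b_i\leftrightarrow a_{i+2}\quad(i\ge 0).$$

A string then needs to know only whether it has zero, one, or more ancestors. The price is that $\rho$ cannot be an ordinary reduction. When applied to a string in its own range, it must transmit the membership of that string's predecessor.

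Here is precisely what we need. Given integers $n_0<n_1<\cdots$, say that a string has *level* $0$ if its length is at most $n_0$, and *level* $k\ge1$ if its length lies in $(n_{k-1},n_k]$. Put $A_k=A$ for even $k$ and $A_k=B$ for odd $k$. For an injection $\rho$, let $x^\flat$ be $\rho^{-1}(x)$ if $x$ is in the range of $\rho$, and $x$ otherwise.

An *encoding* for $A$ and $B$ consists of such integers, with $n_{k+1}\le n_k^{O(1)}$, a constant $w$, and an injection $\rho$ satisfying the following for every $k$.

1. The images of the strings of level $k$ have a common length $r_k$, with $n_k<r_k\le n_{k+1}$, and they agree in their first $n_k$ bits. At each input length, each bit of $\rho(x)$ depends on at most $w^2$ bits of $x$.
2. The set of these images is defined by a CNF $T_k$ with at most $w$ literals per clause.
3. A projection with $n_k$ data outputs sends $\rho(x)$ to $x$ for all $x$ of level $k$.
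4. There is a disjunction $V_k$ of literals such that, for $x$ of level $k$, $V_k(\rho(x))$ is false exactly when $x$ is in the range of $\rho$.
5. For $x$ of level $k$, we have $\rho(x)\in A_{k+1}\iff x^\flat\in A_k$.

We shall show in Section 2 that encodings exist.

*Proof of Theorem 1.* Fix an encoding, and define

$$
\alpha(x)=\begin{cases}
\rho(x)&\text{if $x$ is not in the range of $\rho$,}\\
\rho^{-1}(x)&\text{if $x$ is in the range of $\rho$ but not of $\rho^2$,}\\
\rho^{-2}(x)&\text{if $x$ is in the range of $\rho^2$.}
\end{cases}
$$

Let $f$ be $\alpha$ on even levels and $\rho^2$ on odd levels. Let $g$ be $\alpha$ on odd levels and $\rho^2$ on even levels. Recalling that $\rho$ raises levels by one, we check that $g(f(x))=x$ and that $x\in A\iff f(x)\in B$.

*Case 1.* The level of $x$ is even, and $x$ is not in the range of $\rho$. Then $f(x)=\rho(x)$ has odd level and is not in the range of $\rho^2$, so $g$ returns it to $x$. By (5), $\rho(x)\in B\iff x\in A$.

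*Case 2.* The level of $x$ is even, and $x=\rho(y)$ with $y$ not in the range of $\rho$. Then $f(x)=y$ has odd level, and $g(y)=x$. By (5) for $y$, we have $x\in A\iff y\in B$.

*Case 3.* The level of $x$ is even, and $x=\rho^2(y)$. Then $f(x)=y$ has even level, and $g(y)=x$. By (5) for $\rho(y)$, which has odd level, $x\in A\iff y\in B$.

*Case 4.* The level of $x$ is odd. Then $f(x)=\rho^2(x)$ has odd level, and $g$ returns it to $x$. By (5) for $\rho(x)$, which has even level, $\rho^2(x)\in B\iff x\in A$.

The same argument with the parities interchanged gives $f(g(x))=x$. So $f$ is an isomorphism with inverse $g$.

It remains to find circuits for $\rho^2$ and $\alpha$. By (1), both $\rho$ and $\rho^2$ are local. They have polynomial size, since $n_{k+2}$ is polynomially bounded in $n_{k-1}$. Local circuits satisfy both (a) and (b). Moreover, $\alpha$ agrees with $\rho$ except at the lengths $r_0,r_1,\dots$. So we need only compute $\alpha$ on strings $z$ of length $r_{k-1}$, where $k\ge1$. These have level $k$.

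Write $T=T_{k-1}$ and $V=V_{k-1}=v_1\vee\dots\vee v_s$. Let $G$ be the local circuit for $\rho$ at this length, and let $P$ be the projection given by (3) for level $k-1$. For $k\geq2$, let $P'$ apply the projection for level $k-2$ to the first $r_{k-2}$ data outputs of $P$. This is again a projection. For $k=1$, put $P'=P$. Add zero outputs so that the three circuits have the same format. By (2) and (4),

$$
\alpha(z)=\begin{cases}
G(z)&\text{if }\neg T(z),\\
P(z)&\text{if }T(z)\wedge V(z),\\
P'(z)&\text{if }T(z)\wedge\neg V(z).
\end{cases}
$$

The formula $T$ needs one large AND gate and $V$ needs one large OR gate. Everything else is local, so (a) holds.

For (b), consider one output, and let $\gamma,p,p'$ be the corresponding outputs of $G,P,P'$. If it is a data output with index greater than $n_{k-1}$, then $p=p'=0$, and our output is $\neg T\wedge\gamma$. This has a DNF of polynomial size, since $\neg T$ is a DNF and $\gamma$ is local.

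For every other output, including the length outputs, $\gamma$ is constant by (1). If $\gamma=0$, our output is the CNF

$$T\wedge(v_1\vee\dots\vee v_s\vee p')\wedge\bigwedge_{j=1}^s(\neg v_j\vee p).$$

If $\gamma=1$, its negation is the same CNF with $p$ and $p'$ negated, so the output is a DNF. ∎

*Remark.* The result does not depend on writing lengths in binary. In the encoding constructed below, the unary length of $x$ can also be read from $\rho(x)$ by a projection. Hence the same proof applies if each data output instead comes with a bit saying whether it is in use.

## 2. The Encoding

**Theorem 2.** *Any two complete sets have an encoding.*

The only deep result we use is the Gap Theorem of [3]: *for a class closed under uniform $\mathrm{NC}^1$ many-one reductions, every set complete under non-uniform $\mathrm{AC}^0$ reductions is complete under non-uniform $\mathrm{NC}^0$ reductions.*

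We first put the resulting reductions into a convenient form. Apart from the constant prefix, the following lemma is essentially the superprojection theorem of [3]. We prove the version we need.

**Lemma.** *Let $K\in\mathcal C$ be non-trivial and let $S$ be complete. There are constants $c$ and $d$ such that, for every sufficiently large $m$, there is a map $\Phi:\{0,1\}^m\to\{0,1\}^r$, with $m<r\le m^d$, having these properties.*

- *$u\in K\iff\Phi(u)\in S$.*
- *Each output bit depends on at most $c$ input bits.*
- *Each input bit, or its negation, is one of the output bits.*
- *The first $m$ output bits are constant.*

*Proof.* We define a language $K'$ whose members have lengths of the form $N=(m+2)m^2$. Divide a string $z$ of this length into $m+2$ blocks of length $m^2$, and let $u_i$ be the OR of block $i+2$. Put $z$ in $K'$ if either

- $z$ has exactly one 1, or
- its first two blocks both contain a 1 and $u_1\dots u_m\in K$.

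Since $K$ is non-trivial, $K'$ reduces to $K$ in uniform $\mathrm{NC}^1$, so $K'\in\mathcal C$. The Gap Theorem gives a reduction $h$ from $K'$ to $S$ in which each output depends on at most $c$ inputs, for some constant $c$.

Consider the circuit for length $N$. Call an input variable *good* if no length output and none of the first $m$ data outputs depends on it. At most $c(m+O(\log N))$ variables are not good. So, for large $m$, each block has at least $m^2/2$ good variables.

Let $r=|h(0^N)|$, and let $e_j$ be the string whose only 1 is in position $j$. If $j$ is good, then $h(e_j)$ has length $r$. It differs from $h(0^N)$, because $e_j\in K'$ and $0^N\notin K'$. Fix a position $o(j)$ where they differ. Then $m<o(j)\le r$.

Choose one good variable from each block, uniformly and independently. A *conflict* is an ordered pair of distinct chosen variables $j,j'$ such that output $o(j)$ depends on $j'$. Given $j$, there are at most $c$ candidates for $j'$, each chosen with probability at most $2/m^2$. The expected number of conflicts is therefore at most $2c(m+2)/m^2<1$. Fix a choice without conflicts.

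Set the chosen variables of the first two blocks to 1, the chosen variable of block $i+2$ to $u_i$, and all other variables to 0. Let $\Phi(u)$ be the resulting value of $h$. The input to $h$ has at least two 1's, and it lies in $K'$ exactly when $u\in K$.

Only good variables were chosen, so $\Phi(u)$ has length $r$ and its first $m$ bits are constant. If $j$ is the variable that received $u_i$, then all other variables on which output $o(j)$ depends were set to 0. That output is therefore $u_i$ or $\neg u_i$. Finally, $r$ is polynomially bounded in $m$. ∎

The injection $\rho$ will apply such a map $\Phi$ to a *record* of $x$, which lists the clauses of the preceding range test that $x$ violates. The next range test must then check this list. Done naively, that would lengthen the clauses at every level. We prevent this by recording intermediate values as well, a device due to Tseitin [8].

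*Proof of Theorem 2.* For a string $x$ of length $\ell$, write $\langle x\rangle=x_11x_21\dots x_\ell1$. For any string $u$, let $\operatorname{dec}(u)$ be the longest $x$ such that $\langle x\rangle$ is a prefix of $u$. Thus $\operatorname{dec}(\langle x\rangle0\dots0)=x$.

For $S\in\{A,B\}$, let $K(S)$ consist of the strings $u_1u_2u_3u_4$, made of four *fields* of equal length, such that either

- $u_3$ contains a 1 and $\operatorname{dec}(u_1)\in S$, or
- $u_3$ contains no 1 and $\operatorname{dec}(u_2)\in S$.

This language is non-trivial and reduces to $S$ in uniform $\mathrm{NC}^1$, so it belongs to $\mathcal C$. Apply the lemma to $K(A)$ and $B$, and to $K(B)$ and $A$. Let $c\geq2$ and $d$ serve for both applications, and put $w=c+1$. These constants are fixed before any levels are chosen.

Take $n_0$ sufficiently large, and define

$$q_k=2n_k^{w+1},\qquad n_{k+1}=(4q_k)^d.$$

Let $\Phi_k:\{0,1\}^{4q_k}\to\{0,1\}^{r_k}$ be the map that the lemma provides for $K(A_k)$ and $A_{k+1}$. Then $n_k<4q_k<r_k\le n_{k+1}$. Reading each input bit from its copy gives a map $\pi_k$, all of whose output bits are literals, with $\pi_k(\Phi_k(u))=u$.

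By induction on $k$, we define for each $x$ of level $k$ a record with four fields of length $q_k$, and we let $\rho(x)$ be its image under $\Phi_k$. Each field is padded on the right with zeros. The first field is $\langle x\rangle$.

Suppose $k\geq1$. Let $\bar x$ consist of the first $r_{k-1}$ odd-numbered bits of the first field. Form a CNF $T'$ in the bits of that field by taking $T_{k-1}(\bar x)$, without repeated clauses, and adding two unit clauses. These say that bit $2r_{k-1}$ is 1 and bit $2r_{k-1}+2$ is 0, i.e., that $|x|=r_{k-1}$. Thus $T'$ holds exactly when $x$ is in the range of $\rho$. The remaining fields are as follows.

- The second field consists of the first $q_{k-1}$ bits of $\pi_{k-1}(\bar x)$.
- The third field has one bit for each clause of $T'$, equal to 1 when that clause is false.
- The fourth field begins with $|x|$ in binary, using $\lceil\log_2(n_k+1)\rceil$ digits. Then, for each clause $l_1\vee\dots\vee l_j$ of $T'$, it lists the values of $\neg l_1\wedge\dots\wedge\neg l_i$ for $i=1,\dots,j$.

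There are at most $(2n_k+1)^w+2$ clauses, so all this fits when $n_0$ is large. For $k=0$, the second field is zero, the third is a single 1, and the fourth contains only the binary length.

We claim that the set of records of level $k$ is defined by a CNF with at most three literals per clause. The first field is the padded $\langle x\rangle$ of some $x$ of level $k$ exactly when

- its even-numbered bits are non-increasing,
- each odd-numbered bit is at most the bit following it,
- bit $2n_k+2$ is 0, and
- bit $2n_{k-1}+2$ is 1, if $k\geq1$.

Given these conditions, each statement $|x|=\ell$ is a conjunction of at most two literals. So clauses with at most three literals force the binary length to be correct. Every other bit of the record is a constant, a literal of the first field, a copy of a partial conjunction, or the conjunction of the preceding partial conjunction with a literal. Each of these definitions involves at most three bits. This proves the claim.

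We can now verify the five requirements.

(1) At a fixed length of $x$, each bit of the record depends on at most $w$ bits of $x$. So each bit of $\rho(x)$ depends on at most $cw\le w^2$ bits. The common length and common prefix come from the lemma.

(2) A string $z$ of length $r_k$ is the image of a string of level $k$ exactly when $\pi_k(z)$ is a record and $z=\Phi_k(\pi_k(z))$. The first condition has clauses of size at most $3\le w$. Each coordinate of the second involves at most $c+1=w$ bits of $z$. This gives $T_k$, with the same $w$ at every level.

(3) Read the data outputs from the first field of $\pi_k(z)$ and the length outputs from the fourth. Together with (1), this also shows that $\rho$ is injective.

(4) Let $V_k$ be the disjunction of the bits in the third field of $\pi_k(z)$.

(5) If $x$ is not in the range of $\rho$, the third field contains a 1 and the first decodes to $x$. If $x=\rho(y)$, the third field is zero and $\bar x=x$, so the second field decodes to $y$. In either case, the record belongs to $K(A_k)$ exactly when $x^\flat\in A_k$. Now apply $\Phi_k$. ∎

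## 3. Lower Bounds

A single pair of sets shows that Theorem 1 needs both of its large gates and both kinds of output. As explained in Section 1, part (b) below is the lower bound of [2] in the form that is compatible with Theorem 1.

**Theorem 3.** *There are complete sets $A$ and $B$ such that no isomorphism $f$ from $A$ to $B$ has either of the following properties.*

(a) *Both $f$ and $f^{-1}$ are computed by constant-depth circuits with at most one large gate each.*

(b) *The length of $f^{-1}(y)$ is polynomially bounded in $|y|$, and $f$ is computed by depth-two circuits each of which has only CNF outputs or only DNF outputs.*

*Proof.* Fix a complete set $S$, and put

$$D=\{01uu: u\in\{0,1\}^*\},\qquad A=\{01uu:u\in S\},\qquad B=A\cup(\{0,1\}^*\setminus D).$$

Both $A$ and $B$ reduce to $S$ in uniform $\mathrm{NC}^1$, and $u\mapsto01uu$ reduces $S$ to each of them. So they are complete. Changing any one bit of a member of $D$ gives a string outside $D$.

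Let $f$ be an isomorphism from $A$ to $B$, with inverse $g$. Since $D$ contains both $A$ and the complement of $B$,

$$\text{$f$ and $g$ both map the complement of $D$ into $D$.}\tag{$*$}$$

Suppose first that (b) holds. Call $x$ *special* if $f(x)$ begins with $10$. By $(*)$, a special string lies in $D$. If $x'$ differs from it in one bit, then $x'\notin D$, so $f(x')$ begins with $01$.

If the first data output is a DNF, a term satisfied by a special $x$ must therefore mention every variable, and so it determines $x$. If the second data output is a CNF, the same is true of a clause falsified by $x$. At every length one of these alternatives applies. Hence there are only polynomially many special strings of length at most $n$. But applying $g$ to the strings of length $m$ that begin with $10$ gives $2^{m-2}$ special strings of length $m^{O(1)}$. This is a contradiction.

Now suppose that (a) holds. The inputs of the only large gate are local functions, so that gate computes a CNF with bounded clauses, or the negation of one. Thus, at each length, we have such a CNF $T$ and local circuits $P$ and $G$ with

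$$f(x)=P(x)\ \text{ if }T(x),\qquad f(x)=G(x)\ \text{ otherwise.}$$

(If there is no large gate, take $T$ to be true. We add zero data outputs, if necessary, so that $P$ and $G$ have values on all inputs.) The same applies to $g$.

We shall use the following observation.

$(**)$ If $H$ is local, $|x|=n$, and $H(x)\notin D$, then there is a set of $O(\log n)$ positions such that $H(x')\notin D$ whenever $x'$ agrees with $x$ on them.

Indeed, it is enough to fix the length outputs and at most two data outputs.

We first show that, for all sufficiently long $x$,

$$f(x)\notin D\implies T(x).\tag{$***$}$$

If $f(x)\notin D$, then $x\in D$ by $(*)$. Suppose $T(x)$ is false, so that $G(x)\notin D$. Change one bit of $x$, avoiding both a false clause of $T$ and the positions supplied by $(**)$ for $G$. The resulting $x'$ satisfies $x'\notin D$ and $f(x')=G(x')\notin D$, contrary to $(*)$. By symmetry, $(***)$ also holds for $g$.

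Since $f$ is surjective, we can choose an arbitrarily long $x$ with $f(x)\notin D$. Let $n=|x|$. Then $x\in D$ and $P(x)=f(x)\notin D$. Let $J$ consist of the positions supplied by $(**)$ for $P$, together with those on which the length outputs of $G$ depend. Let $U$ be the set of strings of length $n$ that agree with $x$ on $J$.

For $x'\in U\setminus D$ we have $f(x')\in D$ but $P(x')\notin D$. Therefore $f(x')=G(x')$. On $U$, the values of $G$ have a common length $r$. At least half of $U$ lies outside $D$ and $f$ is injective, so $r\ge n-O(\log n)$.

Let $\widetilde T$ and $\widetilde P$ be the test and the first circuit for $g$ at length $r$. For $x'\in U\setminus D$ we have $g(G(x'))=x'\notin D$. So $(***)$ for $g$ gives

$$\widetilde T(G(x'))\text{ is true}\qquad\text{and}\qquad\widetilde P(G(x'))=x'.$$

On $U$, these assertions are a conjunction of conditions, each involving boundedly many bits of $x'$. There is one condition for each clause of $\widetilde T$, for each length output of $\widetilde P$, and for each of its first $n$ data outputs. Each of these conditions also holds at $x$. To see this, change a bit of $x$ that lies outside $J$ and is not involved in the condition; the result is in $U\setminus D$.

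It follows that $g(G(x))=x$, that is, $G(x)=f(x)\notin D$. Finally, apply $(**)$ to $G$, and change one bit of $x$ outside $J$ and outside the positions so obtained. This produces an $x'\in U\setminus D$ with $f(x')=G(x')\notin D$, contrary to $(*)$. ∎

Each CNF or DNF in the proof of Theorem 1 has at most one clause or term of unbounded size. We do not know whether that one can be avoided.

## 4. Uniformity

If the local reductions used in the lemma can be constructed in polynomial time, then so can the circuits of Theorem 1. The only random step is the choice of one variable from each block, and the method of conditional expectations makes that deterministic. The Dlogtime-uniform situation is different. Agrawal [1] proved that uniform isomorphisms of some constant depth exist, but the constant apparently must depend on the sets.

**Theorem 4.** *Suppose $\mathcal C$ has a set complete under Dlogtime-uniform $\mathrm{AC}^0$ reductions. Suppose also that, for some fixed $d$, any two such sets have an isomorphism computed in both directions by Dlogtime-uniform circuits of depth $d$. Then the polynomial hierarchy collapses.*

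*Proof.* We use the standard equivalence between Dlogtime-uniform $\mathrm{AC}^0$ and alternating logarithmic time with a bounded number of alternations [6]. In simulating circuits by machines, the number of alternations depends only on the depth.

Let $L$ belong to the polynomial hierarchy. After padding, we may assume that $L$ is accepted in linear time with a bounded number of alternations. If the positive integer $i$ has binary numeral $1v$, let $m_i$ be 1 or 0 according as $v\in L$ or not. The map $u\mapsto m_1\dots m_{|u|}$ is then in Dlogtime-uniform $\mathrm{AC}^0$.

Take a set $S$ complete under these reductions, and put

$$A=\{1u:u\in S\}\cup\{0^n:n\geq1\},\qquad B=\{m_1\dots m_{|u|}u:u\in S\}.$$

Both sets are complete in the same sense. Let $f$ be an isomorphism from $A$ to $B$ as in the hypothesis. Since its inverse has polynomial size, there is a constant $e$ with $n\le(|f(0^n)|+2)^e$ for all $n$.

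For $n=(2i+2)^e$, the string $f(0^n)$ therefore belongs to $B$ and has length at least $2i$. Its $i$th bit is $m_i$. Given $i$, an alternating machine can evaluate this output on the input $0^n$ in time polynomial in $\log i$, using a number of alternations that depends only on $d$. Thus $L$ lies in a level of the polynomial hierarchy that is independent of $L$. ∎
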